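\documentclass[12pt, a4paper]{article}
\usepackage{titlesec}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\cD}{\conj{\mathbb{D}}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{0.5em}{}

\begin{document}
\title{\textbf{A short proof of the smooth density theorem for model spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Limani and Malman proved that the functions smooth up to the boundary are
dense in a model space $K_\Theta$ precisely when the singular measure of
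$\Theta$ is carried by countably many Beurling-Carleson sets, and that the
same condition governs density of the analytic Sobolev classes. We give a
short and self-contained proof. The deep ingredient of the original argument,
the cyclicity theorem of Korenblum and Roberts, is obtained here from one
application of the Hahn-Banach theorem and an elementary estimate for the
Poisson kernel. No premeasures, Roberts decomposition or corona theorem are
needed.
\end{abstract}

\section{Introduction and main results}

Whether a model space contains many smooth functions is decided by an entropy
condition on the sets which carry its singular measure. The known proofs of
this fact rest on substantial results about invariant subspaces of the Bergman
spaces. The purpose of this note is to show that a few pages of elementary
analysis are enough.

Let $\D$ be the unit disk and $\T$ the unit circle, with normalized area
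measure $dA$ and normalized length measure $m$. We use the basic theory of
Hardy spaces as found in \cite{garnett}. A finite positive singular Borel
measure $\nu$ on $\T$ defines the singular inner function
\[
S_\nu(z)=\exp\Big(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big).
\]
If $B$ is a Blaschke product and $\Theta=BS_\nu$, then the \emph{model space}
$K_\Theta=H^2\ominus\Theta H^2$ has the reproducing kernel
\[
k_\Theta(\lambda,z)=\frac{1-\conj{\Theta(\lambda)}\Theta(z)}{1-\conj{\lambda}z}.
\]
We write $\A^\infty$ for the analytic functions in $\D$ all of whose
derivatives extend continuously to $\cD$, and $W^{1,p}_a$ for the analytic
functions $f$ with $f,f'\in L^p(dA)$. A closed set $E\subset\T$ with $m(E)=0$
is a \emph{Beurling-Carleson set} if the lengths of its complementary arcs
$I_k$ satisfy
\[
\sum_k|I_k|\log(1/|I_k|)<\infty.
\]
Every $\nu$ splits uniquely as $\nu=\nu_\Ca+\nu_\K$, where $\nu_\Ca$ is
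carried by a countable union of Beurling-Carleson sets and $\nu_\K$ vanishes
on each such set (see Section \ref{sec:decomp}).

By a theorem of Aleksandrov \cite{aleksandrov}, the functions continuous on
$\cD$ are dense in every model space. Dyakonov and Khavinson \cite{DK} showed
that $K_\Theta$ may nevertheless contain no non-zero smooth function, and they
determined when this happens. The density problem was solved by Limani and
Malman in \cite{LM}, and it is their theorem that we prove.

\begin{thm}\label{main}
Let $\Theta=BS_\nu$ be an inner function, and put $\Theta_\Ca=BS_{\nu_\Ca}$.
For every $1<p\leq\infty$, the sets $\A^\infty\cap K_\Theta$ and
$W^{1,p}_a\cap K_\Theta$ both have closure $K_{\Theta_\Ca}$ in $H^2$. In
particular, the following are equivalent:
\begin{itemize}
\item[(i)] $\A^\infty\cap K_\Theta$ is dense in $K_\Theta$,
\item[(ii)] $W^{1,p}_a\cap K_\Theta$ is dense in $K_\Theta$ for some, or
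equivalently for every, $1<p\leq\infty$,
\item[(iii)] $\nu_\K=0$.
\end{itemize}
\end{thm}

The hard implication is (ii) $\Rightarrow$ (iii). In \cite{LM}, following
\cite{DK}, it is deduced from the Korenblum-Roberts theorem, which says that
$S_\mu$ is cyclic in the Bergman spaces if $\mu$ vanishes on
Beurling-Carleson sets. The later abstract treatment in \cite{LMabstract} also
refers to the work of Korenblum and Roberts. Korenblum's proof
\cite{korenblum77,korenblum81} uses his theory of premeasures and a linear
programming argument. Roberts \cite{roberts} decomposes $\mu$ into infinitely
many pieces along a lacunary sequence of scales and applies the corona theorem
to each piece. The simplest earlier proof that we know is due to Bergqvist,
Limani and Malman \cite{BLM}. They keep the Roberts decomposition, and replace
the corona theorem by explicit outer functions whose growth is estimated scale
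by scale.

Our argument does not decompose $\mu$ at all. We look for a harmonic
polynomial which lies below $-\log|S_\mu(z)|-\eps\log(1-|z|)$ and nearly
touches this function at the origin. If there is none, then the Hahn-Banach
theorem produces a representing measure $\omega$ for the origin which
integrates $\log(1-|z|)$, and whose Poisson balayage is less than $1$ on a set
of positive $\mu$-measure. The key observation, Proposition \ref{balayage}, is
that such a balayage can be less than $1$ only on a countable union of
Beurling-Carleson sets. This observation and its use here appear to be new.
Convex duality itself was brought into the cyclicity problem by Korenblum. The
duality between harmonic majorants or minorants and measures in the disk is
also well known, see Hartmann, Massaneda, Nicolau and Thomas \cite{HMNT} and
Khabibullin \cite{khabibullin}. Unlike the proof in \cite{BLM}, this part of
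ours is not constructive.

For (iii) $\Rightarrow$ (i) we keep the idea of \cite{LM}, which is to smooth
by co-analytic Toeplitz operators. Applying them only to reproducing kernels
removes the need for boundary estimates of general functions in $K_\Theta$,
and taking small powers of one symbol removes the need for a separate
construction of an approximate identity. Symbols of the required kind go back
to Carleson \cite{carleson}, Taylor and Williams \cite{TW} and Novinger
\cite{novinger}. Ours is given by a single integral. It is a continuous version
of the sum over Whitney arcs in \cite[Lemma 7.11]{HKZ} and
\cite[Lemma 2.1]{LMcauchy}, and the latter paper uses that sum to prove density
of smooth functions in a class of de Branges-Rovnyak spaces. None of the
results discussed in this introduction is used in the proofs.

Section \ref{sec:prel} contains some routine preliminaries. The smoothing
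symbol is constructed in Section \ref{sec:smooth}, and Section \ref{sec:rep}
contains the argument with representing measures. Theorem \ref{main} is deduced
in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

\subsection{An integral form of the entropy condition.}
Let $E\subset\T$ be closed and non-empty, and let $d_E(z)$ be the distance from
$z$ to $E$. Fix any $t>0$. Then $E$ is a Beurling-Carleson set if and only if
\begin{equation}\label{BC}
\int_\T\log^+(t/d_E)\,dm<\infty.
\end{equation}
Indeed, \eqref{BC} forces $m(E)=0$. On a complementary arc $I$, the integrand
differs by a uniformly bounded amount from $\log(1/s)$, where $s$ is the
arclength distance to the nearest endpoint of $I$, and
$2\int_0^{|I|/2}\log(1/s)\,ds=|I|\log(1/|I|)+O(|I|)$. Since
$d_{E\cup F}=\min(d_E,d_F)$, it follows that finite unions of
Beurling-Carleson sets are again such sets.

\subsection{The two parts of a singular measure.}\label{sec:decomp}
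Let $M$ be the supremum of $\nu(E)$ over all Beurling-Carleson sets $E$. Choose
non-empty Beurling-Carleson sets $E_1\subset E_2\subset\cdots$ with
$\nu(E_n)\to M$, and put $\nu_\Ca=\nu|\bigcup_nE_n$ and $\nu_\K=\nu-\nu_\Ca$.
If $F$ is a Beurling-Carleson set, then
$\nu(E_n)+\nu_\K(F)\leq\nu(E_n\cup F)\leq M$, and so $\nu_\K(F)=0$. The
splitting is unique, because the difference of two candidates for $\nu_\Ca$ is
carried by a countable union of Beurling-Carleson sets and vanishes on every
Borel subset of that union.

\subsection{The Riesz projection and the inner product.}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\T)$ and
$P_+$ for the orthogonal projection onto $H^2$. Smooth functions have rapidly
decreasing Fourier coefficients, so $P_+$ maps $C^\infty(\T)$ into $\A^\infty$.
If $G\in H^\infty$ and $f\in H^2\cap W^{1,1}_a$, then
\begin{equation}\label{pairing}
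\langle G,f\rangle=\int_\D G\,\conj{(zf)'}\,dA.
\end{equation}
To see this, note that in terms of Taylor coefficients the integral over
$\{|z|<r\}$ equals $\sum_nG_n\conj{f_n}\,r^{2n+2}$, and let $r\to1$.

\section{A smoothing symbol}\label{sec:smooth}

\begin{prop}\label{symbol}
Let $E$ be a non-empty Beurling-Carleson set. There is a function $h$, analytic
near each point of $\cD\setminus E$ and with $\Re h\geq0$ on $\cD\setminus E$,
which has the following property. For every $\eps>0$ and every finite measure
$\sigma\geq0$ carried by $E$, the function $S_\sigma e^{-\eps\conj{h}}$,
extended by zero to $E$, belongs to $C^\infty(\T)$.
\end{prop}

\begin{proof}
Write $d=d_E$. By \eqref{BC} and dominated convergence, there are numbers
$t_j\downarrow0$, $j\geq1$, with $\int_\T\log^+(t_j/d)\,dm\leq2^{-j}$. The
non-increasing function $\Phi(s)=\sum_j\log^+(t_j/s)$ then satisfies
\[
\int_\T\Phi(d)\,dm\leq1,\qquad \lim_{s\to0+}\frac{\Phi(s)}{\log(1/s)}=\infty.
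\]
We define
\[
h(z)=\int_{\T\setminus E}\frac{\Phi(d(\zeta))}{1+d(\zeta)-\conj{\zeta}z}\,dm(\zeta).
\]
For $z\in\cD$, the denominator $a=d(\zeta)+(1-\conj{\zeta}z)$ satisfies
\begin{equation}\label{denom}
\Re a\geq d(\zeta),\qquad |\zeta-z|\leq|a|\leq d(\zeta)+|\zeta-z|.
\end{equation}
In particular $2|a|\geq d(\zeta)+|\zeta-z|\geq d(z)$. Hence $h$ is analytic
near each $z\in\cD\setminus E$, and at such points $\Re h(z)\geq0$ and
$|h^{(k)}(z)|\leq k!\,(2/d(z))^{k+1}$ for all $k\geq0$.

Now let $z\in\T\setminus E$ and $\delta=d(z)$. The arc of points $\zeta$ with
$|\zeta-z|\leq\delta/2$ has measure at least $\delta/(2\pi)$. On this arc
$\delta/2\leq d(\zeta)\leq3\delta/2$, so \eqref{denom} gives
$\Re(1/a)=\Re a/|a|^2\geq1/(8\delta)$. Integrating over this arc alone, we get
$\Re h(z)\geq\Phi(2\delta)/(16\pi)$. Therefore $|e^{-\eps h}|=O(d^N)$ on
$\T\setminus E$, for every $N$.

Write $S_\sigma=e^{-H}$, where
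$H(z)=\int_E\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)$. On $\T\setminus E$ the
function $H$ is purely imaginary, and $|H^{(k)}|=O(d^{-k-1})$. Each derivative
of $\exp(-H-\eps\conj{h})$ along $\T\setminus E$ is this same function
multiplied by a polynomial in the derivatives of the exponent. The first factor
is $O(d^N)$ for every $N$, and the second is bounded by a constant times a
power of $1/d$. So each derivative is $O(d^2)$. When extended by zero, it is
therefore differentiable at the points of $E$, with derivative zero there. The
claim follows by induction on the order of the derivative.
\end{proof}

\section{Representing measures and harmonic minorants}\label{sec:rep}

For $z\in\D$ and $\zeta\in\T$, put
\[
P(z,\zeta)=\frac{1-|z|^2}{|\zeta-z|^2},\qquad \ell(z)=\log\frac1{1-|z|}.
\]

\begin{prop}\label{balayage}
Let $\omega$ be a probability measure on $\D$ such that $\int z^n\,d\omega=0$
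for all $n\geq1$ and $\int\ell\,d\omega<\infty$. Define its balayage by
\[
b(\zeta)=\int_\D P(z,\zeta)\,d\omega(z),\qquad\zeta\in\T.
\]
Then $\{b<1\}$ is a countable union of Beurling-Carleson sets.
\end{prop}

\begin{proof}
By Fubini's theorem, $\int_\T\zeta^nb\,dm=\int z^n\,d\omega$ for $n\geq0$.
Since $b$ is real, this shows that $b=1$ almost everywhere with respect to $m$.
For $0<t<1$, let
\[
b_t(\zeta)=\int_{\{|z|\leq1-t\}}P(z,\zeta)\,d\omega(z).
\]
These functions are continuous, and they increase to $b$ as $t\downarrow0$.
Thus
\begin{equation}\label{defect}
1-b_t\geq0,\qquad\int_\T(1-b_t)\,dm=\omega(\{1-|z|<t\}).
\end{equation}
Fix $\kappa>0$ and let $E=\{b\leq(1+\kappa)^{-3}\}$. This set is closed,
because $b$ is a supremum of continuous functions. The sets obtained for
$\kappa=1,\frac12,\frac13,\ldots$ have union $\{b<1\}$, so it suffices to prove
\eqref{BC} for $E$, which we may assume to be non-empty.

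Suppose that $\zeta\in\T$ and $d_E(\zeta)\leq\kappa t$, and pick $\xi\in E$
with $|\zeta-\xi|\leq\kappa t$. If $|z|\leq1-t$, then $|\zeta-z|\geq t$, and so
$|\xi-z|\leq(1+\kappa)|\zeta-z|$. This gives
$P(z,\zeta)\leq(1+\kappa)^2P(z,\xi)$, and hence
\[
b_t(\zeta)\leq(1+\kappa)^2\,b(\xi)\leq\frac1{1+\kappa}.
\]
It now follows from \eqref{defect} that
\[
\frac{\kappa}{1+\kappa}\,m(\{d_E\leq\kappa t\})\leq\omega(\{1-|z|<t\}).
\]
Integrating over $(0,1)$ against $dt/t$, we obtain
\[
\frac{\kappa}{1+\kappa}\int_\T\log^+(\kappa/d_E)\,dm
\leq\int_\D\ell\,d\omega<\infty.\qedhere
\]
\end{proof}

\begin{prop}\label{minorant}
Let $\mu$ be a finite positive singular measure which vanishes on
Beurling-Carleson sets, and let $\eps>0$. There is a polynomial $Q$ such that
$F=S_\mu e^Q$ satisfies
\[
F(0)=e^{-\eps},\qquad|F(z)|\leq(1-|z|)^{-\eps},\quad z\in\D.
\]
\end{prop}

\begin{proof}
Let $u(z)=-\log|S_\mu(z)|=\int_\T P(z,\zeta)\,d\mu(\zeta)$ and
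$c=\mu(\T)-\eps$. Put $w=u+\eps\ell$ in $\D$ and $w=\infty$ on $\T$, so that
$w:\cD\to[0,\infty]$ is continuous. In the Banach space of real continuous
functions on $\cD$, consider the non-empty convex sets
\[
U=\{\phi:\phi<w\text{ on }\cD\},\qquad
V=\{\Re Q:Q\text{ a polynomial},\ Q(0)=c\}.
\]
If they meet, then the corresponding $Q$ has the required properties. Suppose
that they are disjoint. The set $U$ is open, since $w-\phi$ has a positive
minimum on $\cD$ for each $\phi\in U$. By the Hahn-Banach separation theorem
and the Riesz representation theorem, there is a non-zero real measure $\omega$
on $\cD$ such that
\[
\int\phi\,d\omega\leq\int v\,d\omega,\qquad\phi\in U,\ v\in V.
\]
We make three choices of $\phi$ and $v$.
\begin{itemize}
\item Take $v=c$ and $\phi=-1-s\psi$, with $\psi\geq0$ continuous, and let
$s\to\infty$. This shows that $\omega$ is positive, and we normalize it to be a
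probability measure.
\item Take $\phi=-1$ and $v=c+\Re(\alpha z^n)$, with $n\geq1$. Since
$\alpha\in\mathbb{C}$ is arbitrary, we get $\int z^n\,d\omega=0$.
\item Take $v=c$ and $\phi=\min(w,N)-1/N$, and let $N\to\infty$. Monotone
convergence gives $\int w\,d\omega\leq c$. In particular $\omega(\T)=0$ and
$\int\ell\,d\omega<\infty$.
\end{itemize}
Thus Proposition \ref{balayage} applies, and the assumption on $\mu$ shows that
$b\geq1$ almost everywhere with respect to $\mu$. By Fubini's theorem,
\[
\mu(\T)\leq\int_\T b\,d\mu=\int_\D u\,d\omega\leq\int_\D w\,d\omega
\leq\mu(\T)-\eps,
\]
which is a contradiction.
\end{proof}

The cyclicity theorem of Korenblum and Roberts is an immediate consequence.

\begin{cor}\label{cyclic}
If $\mu$ is as in Proposition \ref{minorant}, then there are functions
$F_n\in S_\mu H^\infty$ which converge to $1$ in $L^q(dA)$ for every
$1\leq q<\infty$.
\end{cor}

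\begin{proof}
Let $F_n$ be the function given by Proposition \ref{minorant} for $\eps=1/n$.
These functions form a normal family, and every limit function $F$ satisfies
$|F|\leq1=F(0)$. By the maximum principle $F\equiv1$, so $F_n\to1$ pointwise in
$\D$. For $n\geq2q$ we have $|F_n(z)|^q\leq(1-|z|)^{-1/2}$, and dominated
convergence applies.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix $1<p\leq\infty$. Since $\A^\infty\subset W^{1,p}_a$, the first assertion of
Theorem \ref{main} follows from the two inclusions
\begin{equation}\label{inclusions}
K_{\Theta_\Ca}\subset\operatorname{clos}(\A^\infty\cap K_\Theta),\qquad
W^{1,p}_a\cap K_\Theta\subset K_{\Theta_\Ca}.
\end{equation}
The equivalence of (i), (ii) and (iii) follows in turn, because
$K_{\Theta_\Ca}=K_\Theta$ holds exactly when the inner function
$\Theta/\Theta_\Ca=S_{\nu_\K}$ is constant, that is, when $\nu_\K=0$.

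\subsection{Proof of the sufficiency.}
We prove the first inclusion in \eqref{inclusions}. Let $E_n$ be the sets from
Section \ref{sec:decomp}, let $B_n$ be finite partial products converging to
$B$, and put $\theta_n=B_nS_{\nu|E_n}$. Then $\theta_n$ divides $\Theta_\Ca$,
and $\theta_n\to\Theta_\Ca$ pointwise in $\D$. Fix $\lambda\in\D$, and write
$k=k_{\Theta_\Ca}(\lambda,\cdot)$ and $k_n=k_{\theta_n}(\lambda,\cdot)$. Since
$k_n$ is the orthogonal projection of $k$ onto $K_{\theta_n}$, we have
\[
\|k-k_n\|_2^2=k(\lambda)-k_n(\lambda)
=\frac{|\theta_n(\lambda)|^2-|\Theta_\Ca(\lambda)|^2}{1-|\lambda|^2}\to0.
\]
The kernels $k$ span a dense subspace of $K_{\Theta_\Ca}$, so it is enough to
approximate each $k_n$.

Let $h$ be the function which Proposition \ref{symbol} associates to $E_n$, and
put $g_\eps=e^{-\eps h}\in H^\infty$. By that proposition, applied with
$\sigma=0$ and with $\sigma=\nu|E_n$, both $\conj{g_\eps}$ and
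$\theta_n\conj{g_\eps}$ are smooth on $\T$. The formula for the kernel shows
that $\conj{g_\eps}k_n$ is smooth as well, and so
\[
f_\eps=P_+(\conj{g_\eps}k_n)\in\A^\infty.
\]
For $G\in H^2$ we have
$\langle f_\eps,\Theta G\rangle=\langle k_n,\Theta g_\eps G\rangle=0$, because
$\theta_n$ divides $\Theta$. Thus $f_\eps\in\A^\infty\cap K_\Theta$. Finally,
$|g_\eps|\leq1$ and $g_\eps\to1$ on $\T\setminus E_n$ as $\eps\to0$, so
$f_\eps\to k_n$ in $H^2$ by dominated convergence. \qed

\subsection{Proof of the necessity.}
We prove the second inclusion in \eqref{inclusions}. Let
$f\in W^{1,p}_a\cap K_\Theta$, so that $(zf)'\in L^p(dA)$, and let $q<\infty$
be the exponent conjugate to $p$. Take the functions $F_n$ from Corollary
\ref{cyclic} with $\mu=\nu_\K$. For each $j\geq0$, the function
$z^j\Theta_\Ca F_n$ lies in $\Theta H^\infty$, and is therefore orthogonal to
$f$. By \eqref{pairing} and H\"older's inequality,
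\[
|\langle z^j\Theta_\Ca,f\rangle|
=|\langle z^j\Theta_\Ca(1-F_n),f\rangle|
\leq\|1-F_n\|_{L^q(dA)}\,\|(zf)'\|_{L^p(dA)}\to0.
\]
Hence $f$ is orthogonal to $\Theta_\Ca H^2$, which means that
$f\in K_{\Theta_\Ca}$. \qed

\end{document}
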